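\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\EE{\mathcal{E}}
\def\HD{\mathrm{HD}}
\def\epsilon{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Weak mixing in Veech surfaces]{Weak mixing in Veech surfaces through
cylinders and harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Avila and Delecroix: in a
non-arithmetic Veech surface, the directions in which the flow is not weak
mixing form a set of Hausdorff dimension less than one. An inequality inside
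a single flat cylinder shows that an eigenvalue forces one of countably many
cohomology classes to become small in the Hodge norm. The mean value property
of harmonic functions then shows that this happens in few directions. Beyond
textbook material, we use only the Veech dichotomy and the holomorphic
variation of period matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Billiards in regular polygons}
A billiard trajectory in a regular polygon travels in only finitely many
directions, so the phase space is foliated by invariant surfaces. For the
triangle, the square and the hexagon these surfaces are flat tori, and the
motion is periodic or quasiperiodic. For the other regular polygons, W.~Veech
\cite{Ve89,Ve92} proved that the flow is ergodic on all but countably many of
them. An ergodic flow is \emph{weak mixing} if it has no non-zero eigenvalue,
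that is, if no rotation of a circle survives in it as a measurable factor.
A.~Avila and V.~Delecroix showed that this is the typical behavior.

\begin{theorem}[\cite{AD16}, Theorem 1] \label{thm:billiard}
For $N=5$ and for $N\geq 7$, the billiard flow in the regular $N$-gon is weak
mixing on almost every invariant surface.
\end{theorem}

\subsection{The theorem for Veech surfaces}
A \emph{translation surface} $(S,\Sigma,\omega)$ consists of a compact
connected Riemann surface $S$, a non-zero holomorphic one-form $\omega$, and a
non-empty finite set $\Sigma$ containing the zeros of $\omega$. Primitives of
$\omega$ give flat charts on $S\setminus\Sigma$, and straight line motion at
unit speed gives an area preserving flow in each direction. The \emph{Veech
group} $\Gamma\subset\SL(2,\R)$ consists of the linear parts of the
orientation preserving affine homeomorphisms of $S$ that fix each point of
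$\Sigma$. One says that $S$ is a \emph{Veech surface} if $\Gamma$ is a
lattice, and that it is \emph{arithmetic} if it is an affine image of a
square-tiled surface.

Our purpose is to give a simpler proof of the main result of \cite{AD16}.

\begin{theorem}[\cite{AD16}, Theorem 2] \label{thm:main}
In a non-arithmetic Veech surface, the set of directions whose flow is not
weak mixing has Hausdorff dimension less than one. In particular, the flow is
weak mixing in almost every direction.
\end{theorem}

The polygons of Theorem~\ref{thm:billiard} unfold to non-arithmetic Veech
surfaces \cite{Ve89,Ve92,GJ00}, so that theorem is a special case. We do not
revisit the lower bounds on the dimension that \cite{AD16} obtains for certain
surfaces.

\subsection{Comments on the proof and on earlier work}
We keep the two-step plan of \cite{AD16}. One first attaches a single integer
class to an eigenvalue (Theorem~\ref{thm:class}), and then shows that a fixed
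class is contracted in few directions (Theorem~\ref{thm:HD}). Both steps
become much shorter.

For the first step, \cite{AD16} extends the Veech criterion \cite{Ve84} to
``tunneling curves'', constructs homology bases of such curves, and follows
them through each cusp excursion one Dehn twist at a time. The idea of
crossing a cusp by Dehn twists is theirs. We replace the geometric
constructions by the estimate
\[
\dist(\nu q,\Z)=o(|pq|)\qquad\text{as } p\to 0,
\]
in which $\nu$ is an eigenvalue of the vertical flow and $(p,q)$ is the period
of a cylinder. When $pq$ is bounded, this is a Veech criterion. When $pq$ is
small, the gain exactly pays for the $O(1/|pq|)$ twists of the excursion.

For the second step, \cite{AD16} uses the Galois conjugates of the
tautological plane, the positivity of their Lyapunov exponents, a countable
Markov coding with exponential tails, and large deviations in the Oseledets
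theorem. None of these is needed here. We use instead that the inverse square
of the Hodge norm is a minimum of positive harmonic functions on the
Teichm\"uller disk. Fatou's theorem then gives measure zero at once, and the
inequalities of Cauchy--Schwarz and H\"older give the gap in dimension.

The closest later work is that of Arana-Herrera, Chaika and Forni \cite{ACF}.
Building on \cite{CF}, they determine all the translation surfaces that are
weak mixing in almost every direction. Their theorem is far more general than
the almost everywhere part of Theorem~\ref{thm:main}, but it does not include
a dimension bound, and it rests on the work of Eskin, Mirzakhani, Mohammadi
and Filip. They too strengthen the Veech criterion by partial rigidity, of
which our cylinder estimate is a quantitative form. Like them, we eliminate
$\nu$ by projecting along the tautological plane.

Convexity properties of the Hodge norm on Teichm\"uller disks go back to Forni
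\cite{Fo02}, who had also applied boundary values of analytic functions to
directional flows in \cite{Fo97}. Superharmonicity of the reciprocal is known
for extremal length \cite{Mi} and for the energy of harmonic maps \cite{KWZ}.
Averaging inequalities such as Lemma~\ref{lem:contraction} come from Eskin,
Margulis and Mozes \cite{EMM98}. They were brought to translation surfaces in
\cite{EM01} and used to bound Hausdorff dimension in \cite{KKLM17,AAE}.

\section{Preliminaries}

Throughout, $(S,\Sigma,\omega)$ is a Veech surface of area one, and we
identify $\C$ with $\R^2$ when speaking of periods.

\subsection{The hyperbolic plane}
Let $\HH$ be the upper half-plane, with the distance $d$ of curvature $-1$ and
the base point $o=i$. A point $z\in\HH$ defines a Euclidean norm on $\R^2$ by
$|(a,b)|_z^2=|a+bz|^2/\Im z$. The group $\SL(2,\R)$ acts isometrically on
$\HH$ by the rule $|\gamma v|_{\gamma z}=|v|_z$. For $v\neq 0$ the function
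$z\mapsto\log|v|_z$ is $\frac12$-Lipschitz, and its sublevel sets are the
horoballs centered at the direction of $v$.

Reversing time does not affect weak mixing, so we take directions in
$\R/\pi\Z$. Given a direction $\theta$, we write $(x,y)$ for orthonormal
linear coordinates on $\R^2$ in which $\theta$ is vertical. The unit speed ray
$z_\theta(t)$, $t\geq0$, from $o$ towards $\theta$ is given by
\begin{equation} \label{eq:ray}
|v|^2_{z_\theta(t)}=e^{t}x(v)^2+e^{-t}y(v)^2\;\geq\; 2|x(v)y(v)|.
\end{equation}
For fixed $t$, the map $\theta\mapsto z_\theta(t)$ runs once around the circle
of radius $t$ about $o$, at the constant speed $2\sinh t\leq e^t$.

\subsection{Cylinders and cusps}
A \emph{cylinder} is a maximal annulus in $S\setminus\Sigma$ made of parallel
closed geodesics. The periods $\pm v\in\R^2$ of these geodesics are
\emph{cylinder vectors}. As in any translation surface, a bounded subset of
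$\R^2$ contains finitely many cylinder vectors. A direction is
\emph{parabolic} if it is fixed by a parabolic element of $\Gamma$.

\begin{theorem}[Veech \cite{Ve89}, see also \cite{HS06}] \label{thm:Veech}
The parabolic directions form a countably infinite set. In each of them, $S$
decomposes into finitely many cylinders, and some product of powers of the
Dehn twists in these cylinders is an affine homeomorphism, with unipotent
linear part $P\neq I$. In every other direction the flow is ergodic, and in
particular there is no cylinder.
\end{theorem}

Let $\Lambda=\omega(H_1(S,\Sigma;\Z))\subset\R^2$ be the group of relative
periods. A Dehn twist changes a cycle by a multiple of the twisting curve. So
if $P$ is as above and $v_1,\dots,v_c$ are the periods of the cylinders in its
direction, then
\begin{equation} \label{eq:twist}
(P-I)\Lambda\subset\Z v_1+\dots+\Z v_c,\qquad P^j=I+j(P-I)\quad(j\in\Z).
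\end{equation}

Since $\Gamma$ is a lattice, there are finitely many $\Gamma$-orbits of
parabolic directions. Hence the areas of all cylinders are bounded below by
some $a_0>0$. We fix a $\Gamma$-invariant, locally finite family of disjoint
open horoballs, one for each parabolic direction, none of which contains $o$.
The complement $K\subset\HH$ of their union is compact modulo $\Gamma$.

\subsection{The group of periods}
Let $M\subset\Lambda$ be the subgroup generated by the cylinder vectors. Both
groups are $\Gamma$-invariant and free of finite rank. Take twists $P_1,P_2$
as in Theorem~\ref{thm:Veech} in two different directions, and put
$Q=(P_1-I)+(P_2-I)$. The kernel and the image of $P_i-I$ both equal the line
fixed by $P_i$, so $Q$ is injective on $\R^2$. Thus $Q\Lambda$ has finite
index in $\Lambda$. So does $M$, which contains $Q\Lambda$ by
\eqref{eq:twist}. Define
\[
W=\Hom(\Lambda,\R)=\Hom(M,\R),\qquad W_\Z=\Hom(M,\Z),
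\]
so that $W_\Z$ is a lattice in the finite dimensional space $W$. Let
$V\subset W$ be the plane of restrictions of linear forms on $\R^2$. The maps
$w\mapsto w\circ\gamma$, $\gamma\in\Gamma$, preserve $W_\Z$ and $V$. The
second part of the next lemma is a variant of the arithmeticity criterion of
\cite{GJ00}.

\begin{lemma} \label{lem:periods}
No non-zero element of $W$ has a bounded $\Gamma$-orbit. If $S$ is
non-arithmetic, then $V\cap W_\Z=\{0\}$.
\end{lemma}

\begin{proof}
If $w\circ P_i^j=w+j\,w\circ(P_i-I)$ is bounded in $j$ for $i=1,2$, then $w$
vanishes on $Q\Lambda$, so $w=0$.

Suppose that a linear form $n\neq0$ is integral on $M$. Its kernel is not the
fixed line of both $P_1$ and $P_2$, so one of the forms $n\circ P_i$ is
independent of $n$. That form is also integral on $M$. Hence $M$ is discrete
in $\R^2$, and $\Lambda$ is a lattice. Integrating $\omega$ from a point of
$\Sigma$ gives a covering $S\to\R^2/\Lambda$ that sends $\Sigma$ to $0$ and is
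branched only over $0$. So $S$ is arithmetic.
\end{proof}

\subsection{The Hodge norm}
We identify $w\in W$ with the class $c\mapsto w(\int_c\omega)$ in $H^1(S;\R)$.
This embeds $W$, because $M$ consists of absolute periods. It takes $V$ to the
tautological plane $\R\Re\omega\oplus\R\Im\omega$.

For $z\in\HH$, let $S_z$ be the Riemann surface structure on $S$ for which
$\Re\omega+z\Im\omega$ is holomorphic. It is the conformal structure of the
flat metric $|\cdot|_z$. The \emph{Hodge norm} $\|w\|_z$ is the $L^2$ norm of
the harmonic one-form on $S_z$ that represents $w$. An affine homeomorphism
with linear part $\gamma$ is conformal from $S_z$ to $S_{\gamma z}$, so
\begin{equation} \label{eq:equiv}
\|w\|_{\gamma z}=\|w\circ\gamma\|_z\qquad(w\in W,\ \gamma\in\Gamma).
\end{equation}
The forms $dx,dy$ are harmonic on every $S_z$, and \eqref{eq:ray} gives
$\|y\|_{z_\theta(t)}=e^{t/2}$. The Hodge star of $S_z$ preserves $V$, so the
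orthogonal complement of $V$ is its complement for the intersection form,
which does not depend on $z$. Projecting onto it gives a linear map
$\pr:W\to W$ with
\begin{equation} \label{eq:pr}
\ker\pr=V,\qquad \|\pr w\|_z\leq\|w\|_z\quad\text{for all } z\in\HH.
\end{equation}

We use the classical fact that the period matrix of a marked compact Riemann
surface is a holomorphic function on Teichm\"uller space, with values in the
symmetric matrices with positive definite imaginary part \cite{Ah60,Na88}. It
holds for any real symplectic basis of homology, because $\Sp(2g,\R)$ acts
holomorphically on this space of matrices. The Beltrami coefficient of $S_z$
is $\frac{1+iz}{1-iz}\,\bar\omega/\omega$, so the period matrix of $S_z$ is
holomorphic in $z$.

\begin{lemma} \label{lem:harmonic}
For $w\neq0$, the function $z\mapsto\|w\|_z^{-2}$ is real analytic, and it is
the pointwise minimum of a family of positive harmonic functions on $\HH$. In
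particular $z\mapsto\log\|w\|_z$ is $\frac12$-Lipschitz.
\end{lemma}

\begin{proof}
Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H_1(S;\R)$ such that
$w(b_1)=1$ and $w$ vanishes on the other basis vectors. Let
$\alpha_1,\dots,\alpha_g$ be the holomorphic forms on $S_z$ with
$\int_{a_j}\alpha_k=\delta_{jk}$, and put
$Y(z)=(\Im\int_{b_j}\alpha_k)_{j,k}$. This matrix is positive definite and
its entries are harmonic in $z$. The harmonic representative of $w$ is
$\Im\sum c_k\alpha_k$, where $c=Y^{-1}e_1\in\R^g$. Riemann's bilinear
relations give $\|w\|_z^2=c^TYc=(Y^{-1})_{11}$, which is real analytic. By the
Cauchy--Schwarz inequality,
\[
\|w\|_z^{-2}=\min\{\xi^TY(z)\,\xi:\ \xi\in\R^g,\ \xi_1=1\}.
\]
The last assertion follows from Harnack's inequality, which says that the
logarithm of a positive harmonic function on $\HH$ is $1$-Lipschitz.
\end{proof}

\section{Eigenvalues and integer classes} \label{sec:eigen}

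In this section $\theta$ is a non-parabolic direction and $\phi_t$ is its
flow, which moves upwards in the coordinates $(x,y)$. We fix an eigenvalue
$\nu\in\R$ and a measurable eigenfunction $f$, so that
$f\circ\phi_t=e^{2\pi i\nu t}f$. By ergodicity we may assume that $|f|=1$. We
write $\ell=\nu y\in V$.

Since $\theta$ is not parabolic, the ray $z_\theta$ leaves every horoball of
our family that it enters. So it meets $K$ at arbitrarily large times.

\begin{theorem} \label{thm:class}
There exists $n\in W_\Z$ such that $\|\ell-n\|_{z_\theta(t)}\to0$ as
$t\to\infty$ with $z_\theta(t)\in K$.
\end{theorem}

\subsection{An estimate in one cylinder}
The following lemma is the only place where the eigenfunction is used.

\begin{lemma} \label{lem:cylinder}
If $v_k$ are cylinder vectors with $x(v_k)\to0$, then
\[
\dist(\ell(v_k),\Z)=o\big(|x(v_k)y(v_k)|\big).
\]
\end{lemma}

\begin{proof}
No cylinder is vertical and bounded sets contain finitely many cylinder
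vectors, so $|y(v_k)|\to\infty$. Let $\psi_s$ be the horizontal flow. It acts
continuously on $L^1(S)$, so
\[
\eta(b)=\sup_{0\leq s\leq b}\int_S|f\circ\psi_s-f|
\]
tends to $0$ with $b$.

Consider a cylinder of area $a$ whose period has coordinates $(p,q)$, both
non-zero. It is the quotient of the strip
\[
0<x-\tfrac pq\,y<b,\qquad b=a/|q|,
\]
by the translation $(p,q)$. Vertical lines meet the strip in intervals, so the
lift of $f$ equals $e^{2\pi i\nu y}h(x)$ almost everywhere, for a measurable
function $h$ of modulus one on $\R$. Invariance under the translation means
that $h(x+p)=e^{-2\pi i\nu q}h(x)$. Thus $x\mapsto|h(x+s)-h(x)|$ has period
$p$. Let $D(s)$ be its mean value. The function $D$ is even and subadditive,
and
\[
D(jp)=|e^{2\pi ij\nu q}-1|\qquad(j\in\Z).
\]
For $0\leq s\leq b/2$, the integral of $|f\circ\psi_s-f|$ over the half
cylinder $0<x-\frac pq y<b/2$ is exactly $\frac a2D(s)$, because $x$ runs
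through one period along each closed geodesic. So $D\leq\epsilon$ on
$[0,b/2]$, where $\epsilon=2\eta(b)/a$. By subadditivity,
$D(s)\leq\epsilon(1+2|s|/b)$ for every $s$.

Suppose that $\lambda=\dist(\nu q,\Z)$ is not zero, and take
$j=\lfloor 1/(2\lambda)\rfloor$. Then $\frac14\leq j\lambda\leq\frac12$, so
\[
\sqrt2\leq D(jp)\leq\epsilon+\frac{\epsilon|p|}{\lambda b}
=\epsilon+\frac{\epsilon|pq|}{\lambda a}.
\]
Hence $\lambda\leq\epsilon|pq|/a$ as soon as $\epsilon\leq\sqrt2-1$. Along our
sequence $a_0\leq a\leq1$ and $|q|\to\infty$, so $b\to0$ and $\epsilon\to0$.
\end{proof}

\subsection{Going around the cusps}
Whenever the ray $z_\theta$ crosses one of our horoballs, replace the crossing
by the arc of the boundary horocycle with the same endpoints. This gives a
continuous path $\zeta:[0,\infty)\to K$, which we parametrize so that
$\zeta(t)=z_\theta(t)$ whenever $z_\theta(t)\in K$.

\begin{lemma} \label{lem:path}
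As $t\to\infty$, we have $\min_{n\in W_\Z}\|\ell-n\|_{\zeta(t)}\to0$.
\end{lemma}

\begin{proof}
Let $t_k\to\infty$. It is enough to find, along a subsequence, elements
$\gamma_k\in\Gamma$ such that $d(\zeta(t_k),\gamma_ko)$ is bounded and
\begin{equation} \label{eq:goal}
\dist(\ell(\gamma_ku),\Z)\to0\quad\text{for every cylinder vector } u.
\end{equation}
Indeed, \eqref{eq:goal} then holds on a basis of $M$, so the distance from
$\ell\circ\gamma_k$ to $W_\Z$ tends to zero in the norm $\|\cdot\|_o$. By
\eqref{eq:equiv} this is the distance from $\ell$ to $W_\Z$ in the norm
$\|\cdot\|_{\gamma_ko}$, and by Lemma~\ref{lem:harmonic} that norm is
uniformly comparable to $\|\cdot\|_{\zeta(t_k)}$.

We begin with an observation. Let $s_k\to\infty$ and $\beta_k\in\Gamma$ be
such that $d(z_\theta(s_k),\beta_ko)$ is bounded, and fix a cylinder vector
$u$. Then $|\beta_ku|_{z_\theta(s_k)}$ is bounded. By \eqref{eq:ray},
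$x(\beta_ku)\to0$ and $x(\beta_ku)y(\beta_ku)$ is bounded. So
Lemma~\ref{lem:cylinder} gives
\begin{equation} \label{eq:onray}
\dist(\ell(\beta_ku),\Z)=o\big(|x(\beta_ku)y(\beta_ku)|\big)=o(1).
\end{equation}
As $K$ is compact modulo $\Gamma$, this settles the case in which
$z_\theta(t_k)\in K$ for infinitely many $k$.

Otherwise we may assume that $z_\theta(t_k)\in\beta_kB$, where $B$ is a fixed
horoball of the family and $\beta_k\in\Gamma$. Let $s_k\to\infty$ be the time
at which the ray enters $\beta_kB$, and let $L_k$ be the length of the
horocyclic arc that replaces this crossing. Let $P$ and $v_1,\dots,v_c$ be as
in \eqref{eq:twist} for the direction of $B$. The element $P$ translates
$\partial B$ by some length $\tau>0$. After multiplying $\beta_k$ on the right
by a power of $P$, we may therefore assume that $d(z_\theta(s_k),\beta_ko)$ is
bounded, so that \eqref{eq:onray} applies. For the same reason there are
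integers $j_k$ such that
\[
|j_k|\leq L_k/\tau,\qquad d(\zeta(t_k),\gamma_ko)\text{ is bounded, where }
\gamma_k=\beta_kP^{j_k}.
\]

To estimate $L_k$, let $r_i$ be the constant value of $|v_i|_z$ on
$\partial B$. Move $\beta_kB$ isometrically onto $\{\Im z>1\}$. The function
$z\mapsto|\beta_kv_i|_z^2$ becomes $r_i^2/\Im z$. The crossing becomes the top
of a Euclidean semicircle, cut off by a chord of length $L_k$, so it reaches
height at least $L_k/2$. At its highest point, \eqref{eq:ray} gives
\[
L_k\,|x(\beta_kv_i)y(\beta_kv_i)|\leq r_i^2 .
\]
Together with \eqref{eq:onray} for $u=v_i$, this shows that
$|j_k|\dist(\ell(\beta_kv_i),\Z)\to0$.

Now let $u$ be any cylinder vector. By \eqref{eq:twist} we have
$(P-I)u=\sum m_iv_i$ with integers $m_i$ that do not depend on $k$, and
\[
\ell(\gamma_ku)=\ell(\beta_ku)+\sum_{i=1}^c m_i\,j_k\,\ell(\beta_kv_i).
\]
Each term on the right tends to zero modulo $\Z$. This proves \eqref{eq:goal}.
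\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By \eqref{eq:equiv} and the compactness of $K$ modulo $\Gamma$, there is
$c_0>0$ such that $\|n\|_z\geq 2c_0$ for all $z\in K$ and all non-zero
$n\in W_\Z$. The sets $\{t:\|\ell-n\|_{\zeta(t)}<c_0\}$, $n\in W_\Z$, are
therefore open and disjoint. By Lemma~\ref{lem:path} they cover a half-line,
which by connectedness lies in one of them. The corresponding $n$ attains the
minimum in Lemma~\ref{lem:path} for all large $t$.
\end{proof}

\section{Weak mixing in typical directions} \label{sec:typical}

\subsection{Almost every direction}
For $w\in W\setminus\{0\}$, let
\[
\EE(w)=\Big\{\theta:\ \liminf_{t\to\infty}\|w\|_{z_\theta(t)}=0\Big\}.
\]
Assume that $S$ is non-arithmetic, and let $\theta$ be a non-parabolic
direction whose flow is not weak mixing. This flow is ergodic, so it has an
eigenvalue $\nu\neq0$. Let $n$ be given by Theorem~\ref{thm:class}. Then
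$n\neq0$, because $\|\nu y\|_{z_\theta(t)}=|\nu|e^{t/2}$. Hence $\pr n\neq0$
by Lemma~\ref{lem:periods}. Since $\pr n=\pr(n-\nu y)$, it follows from
\eqref{eq:pr} that $\theta\in\EE(\pr n)$. Thus
\begin{equation} \label{eq:union}
\{\text{non-weak mixing directions}\}\subset
\{\text{parabolic directions}\}\cup
\bigcup_{n\in W_\Z\setminus\{0\}}\EE(\pr n).
\end{equation}

The almost everywhere statement already follows. By Lemma~\ref{lem:harmonic},
$\|w\|_z^{-2}$ is bounded above by a positive harmonic function. By Fatou's
theorem, that function has a finite limit along almost every ray from $o$. So
each of the countably many sets in \eqref{eq:union} has measure zero.

\subsection{The dimension of the exceptional set}
The next statement is proved in Section~\ref{sec:HD}.

\begin{theorem} \label{thm:HD}
There exists $\delta\in(0,1)$, depending only on the surface, such that for
every $w\in W\setminus\{0\}$ the Hausdorff dimension of $\EE(w)$ is at most
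$1-\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:HD}, the right side of \eqref{eq:union} is a countable
union of sets of dimension at most $1-\delta$.
\end{proof}

\section{Averages of the Hodge norm and Hausdorff dimension} \label{sec:HD}

\subsection{A strict mean value inequality}
For a continuous function $F$ on $\HH$, let $AF(z)$ be its average, for
hyperbolic area, over the disk of radius one about $z$. The operator $A$
commutes with isometries and fixes harmonic functions.

\begin{lemma} \label{lem:contraction}
There exist $\sigma,\delta\in(0,1)$ such that, for every
$w\in W\setminus\{0\}$, the function
\[
U(z)=\|w\|_z^{-(1-\sigma)}\,e^{\sigma d(z,K)/2}
\]
satisfies $AU\leq e^{-\delta}U$ on $\HH$.
\end{lemma}

\begin{proof}
Write $U=F^{1-\sigma}G^\sigma$, with $F(z)=\|w\|_z^{-1}$ and
$G(z)=e^{d(z,K)/2}$. Let $K'=\{z:d(z,K)\leq1\}$. We show that $A$ contracts
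$F$ on $K'$ and contracts $G$ off $K'$.

The function $F$ is not constant, since otherwise \eqref{eq:equiv} would make
the orbit of $w$ bounded, contrary to Lemma~\ref{lem:periods}. Being real
analytic, it is not constant on any disk. By Lemma~\ref{lem:harmonic}, $F^2$
is a minimum of harmonic functions, so the Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:CS}
(AF)^2<A(F^2)\leq F^2 .
\end{equation}
The ratio $AF(z)/F(z)$ is continuous in $(z,w)$, is unchanged by scaling $w$,
and takes the same value at $(\gamma z,w)$ and at $(z,w\circ\gamma)$. As $K'$
is compact modulo $\Gamma$, there is $\rho<1$, independent of $w$, such that
$AF\leq\rho F$ on $K'$.

We have $AG\leq e^{1/2}G$ everywhere. If $z\notin K'$, then the unit disk
about $z$ lies in one of our horoballs. After moving this horoball onto
$\{\Im z>1\}$, we have $G=(\Im z)^{1/2}$ in it. The ratio
$\kappa=A\big((\Im z)^{1/2}\big)/(\Im z)^{1/2}$ is invariant under
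translations and dilations, so it is an absolute constant. As $\Im z$ is
harmonic, the argument of \eqref{eq:CS} shows that $\kappa<1$.

H\"older's inequality now gives
\[
\frac{AU}{U}\leq\Big(\frac{AF}{F}\Big)^{1-\sigma}
\Big(\frac{AG}{G}\Big)^{\sigma}\leq
\begin{cases}
\rho^{1-\sigma}e^{\sigma/2}&\text{on } K',\\
\kappa^{\sigma}&\text{off } K'.
\end{cases}
\]
Both bounds are less than one when $\sigma>0$ is small.
\end{proof}

\subsection{Circle averages and covering}

\begin{proof}[Proof of Theorem~\ref{thm:HD}]
Fix $w\neq0$, and let $U$ and $\delta$ be as in Lemma~\ref{lem:contraction}.
By Lemma~\ref{lem:harmonic}, $\log U$ is $\frac12$-Lipschitz. We first show
that
\begin{equation} \label{eq:decay}
\frac1\pi\int_0^\pi U(z_\theta(t))\,d\theta\leq e^{1/2}\,U(o)\,e^{-\delta t}
\qquad(t>0).
\end{equation}
Let $\bar U$ be the average of $U$ under the rotations about $o$. The left
side of \eqref{eq:decay} is the value of $\bar U$ at distance $t$ from $o$.
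Again $\log\bar U$ is $\frac12$-Lipschitz and
$A\bar U\leq e^{-\delta}\bar U$. Starting from $z_0=o$, we can therefore
choose points $z_k$ with
\[
d(z_k,z_{k+1})\leq1,\qquad \bar U(z_{k+1})\leq e^{-\delta}\,\bar U(z_k).
\]
This sequence is unbounded, because $\bar U$ is positive and continuous. For
the first $k$ with $d(o,z_k)\geq t$, we have $k\geq t$ and $d(o,z_k)<t+1$. So
the value of $\bar U$ at distance $t$ is at most
$e^{1/2}\bar U(z_k)\leq e^{1/2}e^{-\delta t}U(o)$, as claimed.

For each integer $m\geq1$, divide $\R/\pi\Z$ into $\lceil e^m\rceil$ equal
arcs. Call such an arc \emph{bad} if it contains a direction $\theta$ with
$\|w\|_{z_\theta(m)}\leq1$, and hence with $U(z_\theta(m))\geq1$. The image of
an arc under $\theta\mapsto z_\theta(m)$ has length at most $\pi$, so
$U(z_\theta(m))\geq e^{-\pi/2}$ throughout a bad arc. By \eqref{eq:decay},
there are $O(e^{(1-\delta)m})$ bad arcs at level $m$.

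Since $\log\|w\|_z$ is Lipschitz, every $\theta\in\EE(w)$ lies in a bad arc at
infinitely many levels. So for each $m_0$ the bad arcs of levels $m\geq m_0$
cover $\EE(w)$. If $s>1-\delta$, the sum of the $s$-th powers of their lengths
is
\[
O\Big(\sum_{m\geq m_0}e^{(1-\delta-s)m}\Big),
\]
which tends to zero as $m_0\to\infty$. Hence $\HD(\EE(w))\leq1-\delta$.
\end{proof}

\begin{thebibliography}{KKLM17}

\bibitem[Ah60]{Ah60} Lars V. Ahlfors,
\textit{The complex analytic structure of the space of closed Riemann
surfaces}, Analytic functions, Princeton Univ. Press (1960) 45--66.

\bibitem[AAE+]{AAE} Hamid Al-Saqban, Paul Apisa, Alena Erchenko, Osama Khalil,
Shahriar Mirzadeh, Caglar Uyanik,
\textit{Exceptional directions for the Teichm\"uller geodesic flow and
Hausdorff dimension}, arXiv:1711.10542.

\bibitem[ACF]{ACF} Francisco Arana-Herrera, Jon Chaika, Giovanni Forni,
\textit{Weak mixing in rational billiards}, arXiv:2410.11117.

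\bibitem[AD16]{AD16} Artur Avila, Vincent Delecroix,
\textit{Weak mixing directions in non-arithmetic Veech surfaces},
J. Amer. Math. Soc. \textbf{29} (2016) 1167--1208.

\bibitem[CF]{CF} Jon Chaika, Giovanni Forni,
\textit{Weakly mixing polygonal billiards}, arXiv:2003.00890.

\bibitem[EMM98]{EMM98} Alex Eskin, Gregory Margulis, Shahar Mozes,
\textit{Upper bounds and asymptotics in a quantitative version of the
Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998) 93--141.

\bibitem[EM01]{EM01} Alex Eskin, Howard Masur,
\textit{Asymptotic formulas on flat surfaces},
Ergodic Theory Dynam. Systems \textbf{21} (2001) 443--478.

\bibitem[Fo97]{Fo97} Giovanni Forni,
\textit{Solutions of the cohomological equation for area-preserving flows on
compact surfaces of higher genus}, Ann. of Math. \textbf{146} (1997) 295--344.

\bibitem[Fo02]{Fo02} Giovanni Forni,
\textit{Deviation of ergodic averages for area-preserving flows on surfaces of
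higher genus}, Ann. of Math. \textbf{155} (2002) 1--103.

\bibitem[GJ00]{GJ00} Eugene Gutkin, Chris Judge,
\textit{Affine mappings of translation surfaces: geometry and arithmetic},
Duke Math. J. \textbf{103} (2000) 191--213.

\bibitem[HS06]{HS06} Pascal Hubert, Thomas A. Schmidt,
\textit{An introduction to Veech surfaces},
Handbook of dynamical systems, Vol. 1B, Elsevier (2006) 501--526.

\bibitem[KKLM17]{KKLM17} Shirali Kadyrov, Dmitry Kleinbock, Elon
Lindenstrauss, Gregory Margulis,
\textit{Singular systems of linear forms and non-escape of mass in the space
of lattices}, J. Anal. Math. \textbf{133} (2017) 253--277.

\bibitem[KWZ]{KWZ} Inkang Kim, Xueyuan Wan, Genkai Zhang,
\textit{Plurisuperharmonicity of reciprocal energy function on Teichm\"uller
space and Weil-Petersson metrics}, arXiv:1901.05048.

\bibitem[Mi]{Mi} Hideki Miyachi,
\textit{Extremal length functions are log-plurisubharmonic}, arXiv:1505.06785.

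\bibitem[Na88]{Na88} Subhashis Nag,
\textit{The complex analytic theory of Teichm\"uller spaces}, Wiley (1988).

\bibitem[Ve84]{Ve84} William A. Veech,
\textit{The metric theory of interval exchange transformations. I. Generic
spectral properties}, Amer. J. Math. \textbf{106} (1984) 1331--1359.

\bibitem[Ve89]{Ve89} William A. Veech,
\textit{Teichm\"uller curves in moduli space, Eisenstein series and an
application to triangular billiards}, Invent. Math. \textbf{97} (1989)
553--583.

\bibitem[Ve92]{Ve92} William A. Veech,
\textit{The billiard in a regular polygon},
Geom. Funct. Anal. \textbf{2} (1992) 341--379.

\end{thebibliography}
\end{document}
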